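\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\f}{\bar f}
\newcommand{\fJ}{\bar f_{\mathcal J}}
\newcommand{\Jump}{\operatorname{Jump}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\LCS}{\operatorname{LCS}}
\newcommand{\cond}{\,|\,}

\begin{document}

\title[Matching stationary processes]{Matching stationary processes:\\When the two $\bar f$-distances agree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
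The edit distance on words can be extended to stationary processes by minimizing over couplings, which gives $\f$, or over stationary couplings, which gives $\fJ$. Ornstein, Rudolph, and Weiss remarked in 1982 that the two are equivalent on ergodic processes. Bucki, Kupsa, and Kwietniak~\cite{BKK} recently found a counterexample. They proved that the distances agree when one process is loosely Kronecker, and asked whether equality, or at least equivalence, holds at loosely Bernoulli processes of positive entropy. We answer both questions: if $\mu$ is loosely Bernoulli, then $\f(\mu,\nu)=\fJ(\mu,\nu)$ for every stationary $\nu$.

We also prove converse results. At a process of zero entropy we find the exact size of the discontinuity of $\fJ$ with respect to $\f$; it vanishes only in the loosely Kronecker case. Finally, we show that the equivalence fails at every ergodic process that stores a bit redundantly at infinitely many scales. There are $K$-processes of this kind.
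\end{abstract}

\maketitle

\section{Introduction}

The (\emph{normalized}) \emph{edit distance} between two words $u,v$ of length $n$ over a finite alphabet $\A$ is
\[
\f_n(u,v)=1-\frac{\LCS(u,v)}{n},
\]
where $\LCS(u,v)$ is the length of a longest common subsequence. Feldman~\cite{F} and Katok~\cite{Kat} brought this distance into ergodic theory. It does for Kakutani equivalence what the Hamming distance does for isomorphism in Ornstein's theory.

This paper compares two ways of extending the edit distance to stationary processes, i.e., to shift-invariant probability measures $\mu,\nu$ on $\A^\Z$. Let $W_n(\mu,\nu)$ be the least expected value of $\f_n$ over all couplings of the $n$-letter marginals of $\mu$ and $\nu$. The two extensions are
\[
\f(\mu,\nu)=\limsup_{n\to\infty}W_n(\mu,\nu)
\qquad\text{and}\qquad
\fJ(\mu,\nu)=\limsup_{n\to\infty}\,\inf_\lambda\int\f_n\,d\lambda,
\]
where $\lambda$ ranges over the \emph{joinings}, or shift-invariant couplings, of $\mu$ and $\nu$. Clearly $\f\leq\fJ$. For the Hamming distance, both recipes give Ornstein's $\bar d$ (see~\cite{S}). For the edit distance, a remark of Ornstein, Rudolph, and Weiss~\cite[pp.~12--13]{ORW} asserts that they give equivalent metrics on ergodic processes. Bucki, Kupsa, and Kwietniak~\cite{BKK} showed that this is false in general, and found a class of processes at which it is true.

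\begin{thm}[Bucki, Kupsa, and Kwietniak]\label{thm:BKK}\
\begin{enumerate}
\item \cite[Theorem 2.3]{BKK} There are ergodic processes $\mu_0,\mu_1,\dots$ such that $\f(\mu_0,\mu_m)\to0$, while $\fJ(\mu_0,\mu_m)\geq3/8$ for all $m\geq1$.
\item \cite[Theorem 10.9]{BKK} If $\mu$ is loosely Kronecker, then $\f(\mu,\nu)=\fJ(\mu,\nu)$.
\end{enumerate}
\end{thm}

A loosely Kronecker process is a loosely Bernoulli process of zero entropy. The proof of the second item uses the fact that most long words of such a process are close to each other, which is never true in positive entropy. For a loosely Bernoulli $\mu$ of positive entropy, \cite[Question 10.11]{BKK} asks whether the equality still holds, and whether it is at least true that ergodic processes that are $\f$-close to $\mu$ are $\fJ$-close to $\mu$. The latter property says that
\[
\Jump(\mu)\mathrel{\mathop:}=\lim_{\delta\to0}\,\sup\{\fJ(\mu,\nu):\nu\text{ is ergodic and }\f(\mu,\nu)\leq\delta\}
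\]
is zero. Both answers are positive. We deduce this from an inequality that holds for all processes. It involves a number $\beta(\mu)\in[0,1]$, defined in Section~\ref{sec:prelim}, which measures how far $\mu$ is from being loosely Bernoulli.

\begin{thm}\label{thm:main}
Let $\mu$ and $\nu$ be stationary processes, not necessarily ergodic.
\begin{enumerate}
\item We have $\fJ(\mu,\nu)\leq\liminf_nW_n(\mu,\nu)+2\beta(\mu)$. Hence $\Jump(\mu)\leq2\beta(\mu)$.
\item If $\mu$ is loosely Bernoulli, then
\[
\f(\mu,\nu)=\fJ(\mu,\nu)=\lim_{n\to\infty}W_n(\mu,\nu).
\]
In particular, $\Jump(\mu)=0$.
\end{enumerate}
\end{thm}

So the remark of Ornstein, Rudolph, and Weiss is correct, even with equality, as soon as one of the two processes is loosely Bernoulli. Nothing is required of the other.

How much of the hypothesis is needed? In zero entropy all of it is, and Theorem~\ref{thm:BKK}(1) turns out to be an instance of a general law.

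\begin{thm}\label{thm:zero}
Let $\mu$ be an ergodic process.
\begin{enumerate}
\item If $\mu$ has zero entropy, then $\Jump(\mu)=\beta(\mu)$. Thus $\Jump(\mu)=0$ if and only if $\mu$ is loosely Kronecker.
\item If $\mu$ has a zero entropy factor process that is not loosely Kronecker, then $\Jump(\mu)>0$.
\end{enumerate}
\end{thm}

Together, these theorems tell us exactly where the remark holds among all processes isomorphic to the product of a Bernoulli shift and a zero entropy system (Corollary~\ref{cor:product}).

One might now suspect that zero entropy factors are the only obstruction. They are not. Say that a process has \emph{$\eta$-robust bits} if, at infinitely many lengths, almost all of its words fall into two classes of almost equal probability that are at edit distance at least $\eta$ from each other (see Definition~\ref{def:robust}). The class of a word is then a bit of information, recorded so redundantly that an $\eta$ fraction of the letters must be edited to flip it.

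\begin{thm}\label{thm:robust}\
\begin{enumerate}
\item If an ergodic process $\mu$ has $\eta$-robust bits, then $\Jump(\mu)\geq\eta$.
\item There is a $K$-process $\mu$ with $\Jump(\mu)\geq3/4$.
\end{enumerate}
\end{thm}

The first item also raises the constant $3/8$ of Theorem~\ref{thm:BKK}(1), for the same $\mu_0$ and suitable new $\mu_m$, to any number below $7/8$. We do not obtain a converse to Theorem~\ref{thm:main}(2) for all processes of positive entropy; see Question~\ref{qn:converse}.

Several ingredients are classical. The block-by-block coupling in Section~\ref{sec:joining} goes back to Ornstein's proof that very weak Bernoulli processes are finitely determined~\cite{O}, and to its edit distance version in~\cite{ORW}. The idea of separating $\f$ from $\fJ$ by changing the speed of a process comes from~\cite{BKK}, where a spacer is inserted periodically into Feldman's example. Our changes of speed are random. At a constant rate they are skew products of the type studied by Meilijson~\cite{M} and Feldman~\cite{F}. For Theorem~\ref{thm:robust} we let the rate depend on the process at infinitely many scales.

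Theorem~\ref{thm:main} is proved in Section~\ref{sec:joining}, and the two parts of Theorem~\ref{thm:zero} are Propositions~\ref{prop:zero} and~\ref{prop:factor}. Theorem~\ref{thm:robust}(1) follows from Theorem~\ref{thm:bias}, and the example for Theorem~\ref{thm:robust}(2) is given in Proposition~\ref{prop:K}.

\section{Preliminaries}\label{sec:prelim}

Let $\Omega=\A^\Z$ and let $T$ be the left shift. A \emph{process} is a $T$-invariant Borel probability measure $\mu$ on $\Omega$, and $\mu_n$ is the law of $x_{[0,n)}=x_0\cdots x_{n-1}$ under $\mu$. The paper~\cite{BKK} uses one-sided shifts. This makes no difference, as invariant measures and joinings have unique two-sided extensions. For a function $F$ on a measure-preserving system, $\Av_mF$ denotes the average of $F$ over the times $0,\dots,m-1$. On $\Omega$, norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are taken with respect to $\mu$.

\subsection*{Edit distance and transport}

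For sequences $x,y$, we write $\f_n(x,y)$ for $\f_n(x_{[0,n)},y_{[0,n)})$, and we put $\f_\infty(x,y)=\limsup_n\f_n(x,y)$. These are pseudometrics. Common subsequences can be concatenated, so $n\f_n$ is subadditive when both words are cut at the same places.

For probability measures $p,q$ on $\A^n$, let $W_n(p,q)$ be the least value of $\int\f_n$ over their couplings. This is a metric, it is convex in each argument, and it is at most the total variation distance $d_{\mathrm{TV}}(p,q)$.

The next fact is contained in~\cite[Section 9]{BKK}. We include the short proof.

\begin{lem}\label{lem:joining}
For every joining $\lambda$, we have $\int\f_\infty\,d\lambda=\lim_n\int\f_n\,d\lambda=\inf_n\int\f_n\,d\lambda$. Moreover, $\fJ(\mu,\nu)=\inf_\lambda\int\f_\infty\,d\lambda$.
\end{lem}
\begin{proof}
Fix $N\leq n$. Cut $[0,n)$ into blocks of length $N$ and two shorter end pieces, and average over the $N$ possible offsets. This gives $\f_n\leq\Av_n\f_N+2N/n$. By Birkhoff's theorem, $\int\f_\infty\,d\lambda\leq\int\f_N\,d\lambda$ for every $N$. By Fatou's lemma, $\limsup_n\int\f_n\,d\lambda\leq\int\f_\infty\,d\lambda$. Both assertions follow from these two inequalities.
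\end{proof}

\subsection*{Entropy and disjointness}

We write $H$ for Shannon entropy and $I$ for mutual information, using natural logarithms. The entropy of a process is $h(\nu)=\lim_nH(\nu_n)/n$. If $Y$ has law $\nu$, then $H(Y_{[0,n)}\cond Y_{(-\infty,0)})=nh(\nu)$. For finite-valued random variables $U,V,V'$, Pinsker's inequality and Jensen's inequality give
\begin{equation}\label{eqn:pinsker}
\E\,d_{\mathrm{TV}}\bigl(\Law(U\cond V,V'),\Law(U\cond V)\bigr)\leq\sqrt{I(U;V'\cond V)/2}.
\end{equation}
See~\cite{CT} for the basic inequalities of information theory.

A \emph{$K$-process} is a process whose past tail $\sigma$-algebra is trivial. We need the classical theorem that the only joining of a $K$-process with a process of zero entropy is the product measure (see~\cite[Chapter 18]{G}).

\subsection*{Loosely Bernoulli processes}

Let $X$ have law $\mu$. Define
\[
\beta_k(\mu)=\E\,W_k\bigl(\Law(X_{[0,k)}\cond X_{(-\infty,0)}),\,\mu_k\bigr)
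\qquad\text{and}\qquad
\beta(\mu)=\inf_k\beta_k(\mu).
\]
An ergodic process $\mu$ is \emph{loosely Bernoulli} if $\beta(\mu)=0$. This is Feldman's definition~\cite{F} in averaged form, and the property is an isomorphism invariant~\cite{F,ORW}. By convexity, a finite past tells us no more than the whole past:
\begin{equation}\label{eqn:finite-past}
\E\,W_k\bigl(\Law(X_{[j,j+k)}\cond X_{[0,j)}),\,\mu_k\bigr)\leq\beta_k(\mu)\qquad\text{for all }j\geq0.
\end{equation}
If $h(\mu)=0$, then the past determines the future, so $\beta_k(\mu)=\int\f_k\,d(\mu\times\mu)$. In this case Lemma~\ref{lem:joining} gives
\begin{equation}\label{eqn:beta-zero}
\beta(\mu)=\lim_{k\to\infty}\int\f_k\,d(\mu\times\mu)=\int\f_\infty\,d(\mu\times\mu).
\end{equation}

\subsection*{Slowing a process down}

All of our lower bounds come from one construction.

\begin{defn}\label{def:slow}
Let $\mu$ be ergodic, let $0<\delta\leq1$, and let $w\colon\Omega\to[1,1+\delta]$ be measurable. The \emph{$w$-chain} is the stationary Markov chain $(\xi_t)_{t\in\Z}$ on $\Omega$ that \emph{moves} from $x$ to $Tx$ with probability $1/w(x)$ and otherwise \emph{pauses} at $x$, and in which $\xi_0$ has density $w/\!\int w\,d\mu$ with respect to $\mu$. Let $Y_t$ be the $0$th letter of $\xi_t$. The law $\mu^w$ of $Y$ is the \emph{slowdown} of $\mu$ by $w$.
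\end{defn}

Thus $Y$ reads the sequence $\xi_0$, occasionally repeating a letter. The transition operator $P$ satisfies
\begin{equation}\label{eqn:generator}
F-PF=(F-F\circ T)/w.
\end{equation}
This shows that the stated law is indeed stationary. It also shows that $P$-invariant functions are constant, so the chain and $\mu^w$ are ergodic. The density of $\xi_0$ lies in $[1-\delta,2]$.

Every joining of $\mu$ with $\mu^w$ lifts to a joining of $\mu$ with the $w$-chain: given $Y$, sample the chain independently of the first coordinate. We use this lift without further comment.

\begin{lem}\label{lem:slow}
In the setting of Definition~\ref{def:slow}:
\begin{enumerate}
\item $\f_\infty(\xi_0,Y)<\delta$ almost surely, and $\f(\mu,\mu^w)\leq2\delta$.
\item If $w=1+\delta$ is constant, then $\xi_0$ has law $\mu$, and $(\varphi(\xi_t))_{t\in\Z}$ is a $K$-process for every finite-valued measurable function $\varphi$.
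\item For every bounded measurable $G$ and all $m,L\geq1$,
\[
\E\,\Bigl|\frac1L\sum_{t<L}G(\xi_t)\Bigr|\leq\|\Av_m(wG)\|_1+\frac{3m\|G\|_\infty}{\sqrt L}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) Deleting the repetitions from $Y_{[0,n)}$ leaves an initial segment of $(\xi_0)_{[0,n)}$. So $n\f_n(\xi_0,Y)$ is at most the number of pauses before time $n$. Pauses have probability, and almost sure frequency, at most $\delta/(1+\delta)$. This proves the first claim. The law of $\xi_0$ is within $\delta$ of $\mu$ in total variation, so $W_n(\mu,\mu^w)\leq2\delta$ for all $n$.

(2) Here $PF=pF+(1-p)F\circ T$, where $p=\delta/(1+\delta)$. We have $|p+(1-p)z|<1$ at every point $z\neq1$ of the unit circle. By the spectral theorem and ergodicity, $P^tF\to\int F\,d\mu$ in $L^2$ for all $F\in L^2(\mu)$. Now let $\Phi$ be a bounded function of $(\xi_s)_{s\geq a}$ for some $a$. By the Markov property, $\E[\Phi\cond\xi_s,\ s\leq-t]\to\E\Phi$ in $L^2$ as $t\to\infty$. Such $\Phi$ are dense in $L^2$, so the past tail of the chain is trivial.

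(3) We use a martingale--coboundary decomposition, as in Gordin~\cite{Go}. Put $F=wG$ and $Q=\sum_{i<m}\frac{m-1-i}{m}F\circ T^i$. Then $\|Q\|_\infty\leq m\|G\|_\infty$ and $Q-Q\circ T=F-\Av_mF$. By~\eqref{eqn:generator},
\[
G=(Q-PQ)+(\Av_mF)/w.
\]
The absolute value of the last term, evaluated at $\xi_t$, has expectation at most $\|\Av_mF\|_1$. For the first term,
\[
\sum_{t<L}(Q-PQ)(\xi_t)=Q(\xi_0)-Q(\xi_L)+\sum_{t<L}\bigl(Q(\xi_{t+1})-PQ(\xi_t)\bigr).
\]
The last sum consists of martingale differences, each of variance at most $\|Q\|_\infty^2$. So the whole expression has $L^2$ norm at most $3\sqrt L\,\|Q\|_\infty$.
\end{proof}

\section{Turning a coupling into a joining}\label{sec:joining}

Suppose that we have a good coupling of $\mu_n$ and $\nu_n$ for a large $n$. The obvious way to make it stationary is to concatenate independent copies. This alters both processes, and to undo the damage we would need both to be loosely Bernoulli.

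Instead, we leave $\nu$ untouched and regard the coupling as a noisy channel, through which we send each $n$-block of a $\nu$-sample. Each output block has law $\mu_n$, but the blocks are dependent. A channel cannot create information, so an output block shares only $o(n)$ information with its predecessors, whatever $\nu$ may be. That is too much to ignore at length $n$. But the loosely Bernoulli property can be used at a fixed length $k$, and the $o(n)$ information has to be divided among $n/k$ subblocks. Most subblocks get almost none of it.

Fix $\mu$ and $k$. For a random sequence $Z=(Z_t)_{t\geq0}$, not necessarily stationary, let
\[
e_j(Z)=\E\,W_k\bigl(\Law(Z_{[jk,(j+1)k)}\cond Z_{[0,jk)}),\,\mu_k\bigr).
\]

\begin{lem}\label{lem:sequential}
Any two random sequences $X$ and $Z$ can be coupled so that, for all $j\geq0$,
\[
\E\,\f_k\bigl(X_{[jk,(j+1)k)},Z_{[jk,(j+1)k)}\bigr)\leq e_j(X)+e_j(Z).
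\]
\end{lem}
\begin{proof}
Suppose that $X_{[0,jk)}$ and $Z_{[0,jk)}$ have been chosen. Each of them determines a conditional law for the next $k$ letters of its own sequence. Draw the next two blocks from an optimal coupling of these laws. Both sequences get the correct distribution, and the bound is the triangle inequality for $W_k$ through $\mu_k$.
\end{proof}

\begin{lem}\label{lem:channel}
Let $n$ be a multiple of $k$, and put $\kappa_n=H(\nu_n)/n-h(\nu)$. There are jointly distributed sequences $Y$ and $Z$ such that $Y$ has law $\nu$ and, for all $b\geq0$,
\begin{enumerate}
\item $\E\,\f_n\bigl(Y_{[bn,(b+1)n)},Z_{[bn,(b+1)n)}\bigr)=W_n(\mu,\nu)$, and
\item the average of $e_j(Z)$ over $bn/k\leq j<(b+1)n/k$ is at most $\beta_k(\mu)+\sqrt{k\kappa_n/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $Y^b$ for the $b$th block of length $n$, and $Y^{<b}$ for the sequence of blocks $0,\dots,b-1$. Use the same notation for $Z$. Fix an optimal coupling of $\nu_n$ and $\mu_n$. Given $Y$, draw the blocks $Z^b$ independently, each from the conditional law that this coupling assigns to $Y^b$. Then $Z^b$ has law $\mu_n$, and (1) holds.

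The variables $Z^{<b},Y^{<b},Y^b,Z^b$ form a Markov chain in this order. By the data processing inequality,
\[
I(Z^b;Z^{<b})\leq I(Y^b;Y^{<b})=H(\nu_n)-H(Y^b\cond Y^{<b})\leq n\kappa_n.
\]
Cut $Z^b$ into subblocks $U_0,\dots,U_{n/k-1}$ of length $k$, and let $I_i=I(U_i;Z^{<b}\cond U_{<i})$. By the chain rule, the average of the $I_i$ is at most $k\kappa_n$. Since $Z^b$ has law $\mu_n$, inequality~\eqref{eqn:finite-past} gives
\[
\E\,W_k\bigl(\Law(U_i\cond U_{<i}),\mu_k\bigr)\leq\beta_k(\mu).
\]
Combining this with~\eqref{eqn:pinsker} and $W_k\leq d_{\mathrm{TV}}$, we get
\[
e_{bn/k+i}(Z)\leq\beta_k(\mu)+\sqrt{I_i/2}.
\]
Now (2) follows from the concavity of the square root.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $k$ and a multiple $n$ of $k$. Take $Y$ and $Z$ from Lemma~\ref{lem:channel}. Use Lemma~\ref{lem:sequential} to couple $Z$ with a sequence $X$ of law $\mu$, and make $X$ and $Y$ conditionally independent given $Z$. By~\eqref{eqn:finite-past}, $e_j(X)\leq\beta_k(\mu)$ for all $j$. So subadditivity and the triangle inequality give, for every $b\geq0$,
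\[
\E\,\f_n\bigl(X_{[bn,(b+1)n)},Y_{[bn,(b+1)n)}\bigr)\leq C\mathrel{\mathop:}=W_n(\mu,\nu)+2\beta_k(\mu)+\sqrt{k\kappa_n/2}.
\]
Any interval of length $N$ consists of whole $n$-blocks and fewer than $2n$ other positions. Hence
\[
\E\,\f_N(T^tX,T^tY)\leq C+2n/N\qquad\text{for all }t\geq0\text{ and }N\geq1.
\]
Let $\lambda$ be a weak$^*$ limit point of the Ces\`aro averages of the laws of $(T^tX,T^tY)$. Then $\lambda$ is a joining of $\mu$ and $\nu$. Each $\f_N$ is continuous, so $\int\f_N\,d\lambda\leq C+2n/N$ for all $N$. Therefore $\fJ(\mu,\nu)\leq C$.

Let $n$ tend to infinity through multiples of $k$, so that $\kappa_n\to0$. Removing fewer than $k$ letters from the ends of two long words changes their normalized edit distance by $O(k/n)$. So the lower limit of $W_n(\mu,\nu)$ along multiples of $k$ is the unrestricted lower limit, and
\[
\fJ(\mu,\nu)\leq\liminf_{n\to\infty}W_n(\mu,\nu)+2\beta_k(\mu).
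\]
Taking the infimum over $k$ proves (1). If $\beta(\mu)=0$, then
\[
\limsup_{n\to\infty}W_n(\mu,\nu)=\f(\mu,\nu)\leq\fJ(\mu,\nu)\leq\liminf_{n\to\infty}W_n(\mu,\nu),
\]
which proves (2).
\end{proof}

\section{Zero entropy factors}\label{sec:zero}

A slowdown at a constant rate is $\f$-close to the original process, but it is a $K$-process. If the original has zero entropy, the only joining left is the product. This already produces the largest possible jump.

\begin{prop}\label{prop:zero}
If $\mu$ is ergodic and $h(\mu)=0$, then $\Jump(\mu)=\beta(\mu)$.
\end{prop}
\begin{proof}
For any $\nu$ and $n$, Lemma~\ref{lem:joining} and the triangle inequality give
\[
\fJ(\mu,\nu)\leq\int\f_n\,d(\mu\times\nu)\leq\int\f_n\,d(\mu\times\mu)+W_n(\mu,\nu).
\]
By~\eqref{eqn:beta-zero}, $\fJ(\mu,\nu)\leq\beta(\mu)+\f(\mu,\nu)$. So $\Jump(\mu)\leq\beta(\mu)$.

For the other direction, let $w=1+\delta$. By Lemma~\ref{lem:slow}, $\mu^w$ is a $K$-process with $\f(\mu,\mu^w)\leq2\delta$. Its only joining with $\mu$ is the product. Let $x$ have law $\mu$ and be independent of the $w$-chain. Then $(x,\xi_0)$ has law $\mu\times\mu$, so
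\begin{equation}\label{eqn:product}
\fJ(\mu,\mu^w)=\E\,\f_\infty(x,Y)\geq\E\,\f_\infty(x,\xi_0)-\delta=\beta(\mu)-\delta.
\end{equation}
Now let $\delta\to0$.
\end{proof}

To pass from a factor to the process itself, we need to know that finite codes are Lipschitz for the edit distance.

\begin{lem}\label{lem:code}
Let $\psi$ be a sliding block code such that $\psi(x)_0$ depends only on $x_{[-r,r]}$. Then $\f_\infty(\psi x,\psi x')\leq(4r+1)\f_\infty(x,x')$ for all $x,x'$.
\end{lem}
\begin{proof}
Take an optimal order-preserving matching of equal letters between $x_{[0,n)}$ and $x'_{[0,n)}$, and say that it leaves $d$ positions of each word unmatched. Discard a matched pair $(i,j)$ if the $r$-neighborhood of $i$ in the first word, or of $j$ in the second, contains an unmatched position or leaves $[0,n)$. At most $4rd+4r$ pairs are discarded. For a surviving pair, $i+t$ is matched to $j+t$ whenever $|t|\leq r$, so $\psi(x)_i=\psi(x')_j$. Thus $n\f_n(\psi x,\psi x')\leq(4r+1)d+4r$.
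\end{proof}

\begin{prop}\label{prop:factor}
Let $\mu$ be ergodic, and let $\pi$ be a measurable factor map from $\mu$ onto a finite-valued process $\zeta$ with $h(\zeta)=0$ and $\beta(\zeta)>0$. Then $\Jump(\mu)>0$.
\end{prop}
\begin{proof}
Choose a sliding block code $\psi$, of radius $r$ say, such that $\pi(x)_0\neq\psi(x)_0$ with probability at most $\beta(\zeta)/4$. By the ergodic theorem, $\f_\infty(\pi x,\psi x)\leq\beta(\zeta)/4$ for $\mu$-almost every $x$.

Let $w=1+\delta$, and take any joining of $x\sim\mu$ with the $w$-chain. The sequence $Z_t=\pi(\xi_t)_0$ is a slowdown of $\zeta$ at the same constant rate. It is a $K$-process, so it is independent of $\pi x$. Applying~\eqref{eqn:product} and Lemma~\ref{lem:slow}(1) to $\zeta$, we obtain
\[
\E\,\f_\infty(\pi x,\pi\xi_0)\geq\E\,\f_\infty(\pi x,Z)-\delta\geq\beta(\zeta)-2\delta.
\]
On the other hand, both $x$ and $\xi_0$ have law $\mu$, so Lemma~\ref{lem:code} gives
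\[
\E\,\f_\infty(\pi x,\pi\xi_0)\leq\beta(\zeta)/2+(4r+1)\bigl(\E\,\f_\infty(x,Y)+\delta\bigr).
\]
The joining was arbitrary and $r$ does not depend on $\delta$. Letting $\delta\to0$, we find that $\Jump(\mu)\geq\beta(\zeta)/(8r+2)$.
\end{proof}

\begin{cor}\label{cor:product}
Suppose that the ergodic process $\mu$ is isomorphic to the product of a Bernoulli shift (possibly trivial) and a system of zero entropy. The following are equivalent:
\begin{enumerate}
\item $\mu$ is loosely Bernoulli;
\item $\f(\mu,\nu)=\fJ(\mu,\nu)$ for every process $\nu$;
\item $\Jump(\mu)=0$.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main}, it remains to show that (3) implies (1). Using finite generators, we may say that $\mu$ is isomorphic to $\rho\times\zeta$, where $\rho$ is an i.i.d.\ process and $\zeta$ is a process of zero entropy. By (3) and Proposition~\ref{prop:factor}, $\beta(\zeta)=0$.

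Given the past, the next $k$ letters of $\rho\times\zeta$ have law $\rho_k\times\delta_z$ for some word $z$. We have $W_k(\rho_k\times\delta_z,\rho_k\times\delta_{z'})\leq\f_k(z,z')$, since the i.i.d.\ letters can be copied along an optimal matching of $z$ with $z'$. By convexity, $\beta_k(\rho\times\zeta)\leq\beta_k(\zeta)$. So $\rho\times\zeta$ is loosely Bernoulli, and hence so is $\mu$.
\end{proof}

\section{Robust bits}\label{sec:robust}

A $K$-process has no factor to which we could apply disjointness. In this section we use redundantly stored information instead.

\begin{defn}\label{def:robust}
Let $\eta>0$. A process $\mu$ has \emph{$\eta$-robust bits} if for every $\varepsilon>0$ there are arbitrarily large $n$ and sets $C^+,C^-\subseteq\A^n$ such that $\mu_n(C^+)$ and $\mu_n(C^-)$ are both at least $1/2-\varepsilon$, and $\f_n(u,v)\geq\eta$ for all $u\in C^+$ and $v\in C^-$.
\end{defn}

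\begin{thm}\label{thm:bias}
Suppose that $\mu$ is ergodic and has $\eta$-robust bits. For every $\delta\in(0,1]$, there is a function $w\colon\Omega\to[1,1+\delta]$ such that $\fJ(\mu,\mu^w)\geq\eta-\delta$.
\end{thm}

Since $\f(\mu,\mu^w)\leq2\delta$, this implies Theorem~\ref{thm:robust}(1).

Here is the idea, ignoring error terms. Choose robust bits $\theta_1,\theta_2,\ldots$, with values $\pm1$, at widely separated scales. As we move along a sample of $\mu$, each bit changes rarely and is $+1$ half of the time. If we pause slightly more often when $\theta_k=+1$, then in the slowdown this bit has a small bias $\varepsilon_k$. Any joining must therefore get the $k$th bit wrong at a fraction of about $\varepsilon_k$ of all times. This is true even within a stretch on which the later bits are all right, because such a stretch is long enough for $\theta_k$ to average out. So the errors accumulate like $\sum_k\varepsilon_k$.

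The bits are almost orthogonal, however, so the total change of speed is governed by $\sum_k\varepsilon_k^2$, much as in Kakutani's theorem on product measures~\cite{Kak}. We take $\varepsilon_k$ proportional to $1/k$. The change of speed is then small, yet every joining gets infinitely many bits wrong. A single wrong bit means an edit distance of about $\eta$ at its scale.

We first record what the definition gives us. For $n,C^+,C^-$ as above, the associated \emph{bit} is the function $\theta\colon\Omega\to\{\pm1\}$ that equals $+1$ exactly when $x_{[0,n)}\in C^+$. Say that $\theta$ is \emph{undecided} at $x$ if $x_{[0,n)}\notin C^+\cup C^-$.

\begin{lem}\label{lem:bit}
Suppose that $\mu$ is ergodic and has $\eta$-robust bits. Let $\gamma>0$, and let $\mathcal F$ be a family of bounded measurable functions on $\Omega$ that is compact in the supremum norm. There are bits $\theta$, with $n$ arbitrarily large, such that
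\begin{enumerate}
\item $\theta$ is undecided with probability at most $\gamma$;
\item $\mu(\theta\circ T\neq\theta)\leq\gamma$;
\item $|\int\theta F\,d\mu|\leq\gamma$ for all $F\in\mathcal F$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $n>1/\eta$ and sets as in Definition~\ref{def:robust}. The bit is undecided with probability at most $2\varepsilon$, and $|\int\theta\,d\mu|\leq2\varepsilon$. Since $\f_n(x,Tx)\leq1/n<\eta$, a single shift cannot take us from one of $C^+,C^-$ to the other. So if $\theta(Tx)\neq\theta(x)$, then $\theta$ is undecided at $x$ or at $Tx$. Hence $\mu(\theta\circ T\neq\theta)\leq4\varepsilon$. For every $m$, it follows that
\[
\Bigl|\int\theta F\,d\mu\Bigr|=\Bigl|\int\Av_m(\theta F)\,d\mu\Bigr|\leq\Bigl\|\Av_mF-\int F\,d\mu\Bigr\|_1+(8m+2)\varepsilon\|F\|_\infty.
\]
By the mean ergodic theorem and compactness, we can choose $m$ so that the first term on the right is at most $\gamma/2$ for all $F\in\mathcal F$. Then choose $\varepsilon$ small enough.
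\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
Let $g(t)=1/(1+e^{-t})$, and put $c=2\delta g'(5)/9$. We choose bits $\theta_k$ of lengths $n_1<n_2<\cdots$, together with integers $m_k\leq L_k$ such that $1=L_0\leq L_1\leq\cdots$. Write
\[
S_k=\sum_{j\leq k}\frac{\theta_j}{j}\qquad\text{and}\qquad w_{k,s}=1+\delta g(S_k+s)\quad\text{for }s\in[-1,1].
\]
Because $\theta_k=\pm1$, we have $w_{k,s}=U_{k,s}+\theta_kV_{k,s}$, where
\begin{align*}
U_{k,s}&=1+\tfrac\delta2\bigl(g(S_{k-1}+s+\tfrac1k)+g(S_{k-1}+s-\tfrac1k)\bigr),\\
V_{k,s}&=\tfrac\delta2\bigl(g(S_{k-1}+s+\tfrac1k)-g(S_{k-1}+s-\tfrac1k)\bigr).
\end{align*}
These two functions involve only the earlier bits.

\smallskip
\emph{The construction.} At stage $k$, use Lemma~\ref{lem:bit} to choose $\theta_k$ so that
\begin{enumerate}
\item[(a)] $\theta_k$ is undecided with probability at most $2^{-k}$;
\item[(b)] $\mu(\theta_k\circ T\neq\theta_k)\leq2^{-k}/L_{k-1}$;
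\item[(c)] $|\int\theta_k\,d\mu|\leq2^{-k}$, and $|\int\theta_j\theta_k\,d\mu|\leq2^{-k}$ for all $j<k$;
\item[(d)] $|\int\theta_kU_{k,s}\,d\mu|\leq c/k$ for all $s\in[-1,1]$.
\end{enumerate}
Next, define
\[
b_k(s)=\frac{\int\theta_kw_{k,s}\,d\mu}{\int w_{k,s}\,d\mu}\qquad\text{and}\qquad F_{k,s}=w_{k,s}\cdot(\theta_k-b_k(s)).
\]
The functions $F_{k,s}$ have integral zero and depend continuously on $s$ in the supremum norm. Applying the mean ergodic theorem to a finite net of them, we can choose $m_k$ with
\begin{equation}\label{eqn:mk}
\int\sup_{|s|\leq1}|\Av_{m_k}F_{k,s}|\,d\mu\leq2^{-k}.
\end{equation}
Finally, using (c), choose $L_k\geq\max(m_k,L_{k-1})$ so large that
\begin{equation}\label{eqn:Lk}
6m_k/\sqrt{L_k}\leq2^{-k}\qquad\text{and}\qquad\|\Av_{L_k}\theta_k\|_1\leq2\cdot2^{-k}.
\end{equation}
This ends stage $k$.

Expanding squares and using (c), we get $\|S_k\|_2^2\leq\pi^2/6+1<3$, and
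\[
\|S_l-S_k\|_2^2\leq\frac1k+2^{1-k}\leq\frac2k\qquad\text{for }l>k\geq1.
\]
So $S_k$ converges in $L^2$ to some $S$. We let
\[
w=1+\delta g(S)\qquad\text{and}\qquad R_k=S-S_k.
\]
Note that $\mu(|R_k|>1)\leq2/k$, and that $w(x)=w_{k,s}(x)$ whenever $R_k(x)=s\in[-1,1]$.

\smallskip
\emph{The $k$th bit is biased in the slowdown.} By Chebyshev's inequality, $|S_{k-1}|\leq3$ with probability at least $2/3$. On this event $V_{k,s}\geq\delta g'(5)/k$, and $V_{k,s}\geq0$ everywhere. So $\int V_{k,s}\,d\mu\geq3c/k$. Using (d) and $w_{k,s}\leq2$, we conclude that
\begin{equation}\label{eqn:bias}
b_k(s)\geq c/k\qquad\text{for all }s\in[-1,1].
\end{equation}

Let $E_k$ be the set of $x$ such that $\theta_j(T^tx)=\theta_j(x)$ for all $j>k$ and all $0\leq t\leq L_k$. By (b),
\[
\mu(\Omega\setminus E_k)\leq L_k\sum_{j>k}2^{-j}/L_{j-1}\leq2^{-k}.
\]
For almost every $x\in E_k$, the value $R_k(T^tx)$ is also constant for $0\leq t\leq L_k$. Define $G_k=\theta_k-b_k(R_k)$ where $|R_k|\leq1$, and $G_k=0$ elsewhere, so that $|G_k|\leq2$. For almost every $x\in E_k$, the average $\Av_{m_k}(wG_k)(x)$ is either $0$ or $\Av_{m_k}F_{k,s}(x)$ with $s=R_k(x)$. By~\eqref{eqn:mk}, $\|\Av_{m_k}(wG_k)\|_1\leq5\cdot2^{-k}$. Lemma~\ref{lem:slow}(3) and~\eqref{eqn:Lk} now show that the $w$-chain satisfies
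\begin{equation}\label{eqn:chain-average}
\E\,\Bigl|\frac1{L_k}\sum_{t<L_k}G_k(\xi_t)\Bigr|\leq6\cdot2^{-k}.
\end{equation}

\smallskip
\emph{Every joining gets infinitely many bits wrong.} Take any joining of $x\sim\mu$ with the $w$-chain. Let $p_k$ be the probability that $\theta_j(x)=\theta_j(\xi_0)$ for all $j\geq k$. The sequence $p_k$ is nondecreasing. We claim that it is identically zero.

Fix $k$. Let $\chi$ be the indicator of the event that $|R_k(\xi_0)|\leq1$ and $\theta_j(x)=\theta_j(\xi_0)$ for all $j>k$. The density of $\xi_0$ is at most $2$, so $\E\chi\geq p_{k+1}-4/k$. Recall that for $t\geq0$ we have $\xi_t=T^a\xi_0$ for some $0\leq a\leq t$. So if $x$ and $\xi_0$ both lie in $E_k$, then almost surely $\chi$ keeps its value for $L_k$ steps of the joint system. This condition fails with probability at most $3\cdot2^{-k}$. By stationarity, every bounded function $\Phi$ on the joint system satisfies
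\[
|\E[\chi\Phi]|=|\E\Av_{L_k}(\chi\Phi)|\leq\E|\Av_{L_k}\Phi|+3\cdot2^{-k}\|\Phi\|_\infty.
\]
Apply this to $\Phi=\theta_k(x)$ and to $\Phi=G_k(\xi_0)$. By~\eqref{eqn:Lk} and~\eqref{eqn:chain-average},
\[
|\E[\chi\,\theta_k(x)]|\leq5\cdot2^{-k}\qquad\text{and}\qquad\bigl|\E\bigl[\chi\cdot\bigl(\theta_k(\xi_0)-b_k(R_k(\xi_0))\bigr)\bigr]\bigr|\leq12\cdot2^{-k}.
\]
Now $p_{k+1}-p_k$ is the probability that the $k$th bits differ while all later bits agree. Using~\eqref{eqn:bias}, we obtain
\[
2(p_{k+1}-p_k)\geq\E\bigl[\chi\cdot(\theta_k(\xi_0)-\theta_k(x))\bigr]\geq\frac ck\Bigl(p_{k+1}-\frac4k\Bigr)-17\cdot2^{-k}.
\]
Summing over $k$ shows that $\sum_kp_{k+1}/k<\infty$. As $p_k$ is nondecreasing, this proves the claim.

So almost surely $\theta_k(x)\neq\theta_k(\xi_0)$ for infinitely many $k$. By (a) and the Borel--Cantelli lemma, only finitely many bits are undecided at $x$ or at $\xi_0$. Hence $\f_{n_k}(x,\xi_0)\geq\eta$ for infinitely many $k$, and $\f_\infty(x,\xi_0)\geq\eta$. By Lemma~\ref{lem:slow}(1), $\f_\infty(x,Y)\geq\eta-\delta$ almost surely. The joining was arbitrary, so Lemma~\ref{lem:joining} gives $\fJ(\mu,\mu^w)\geq\eta-\delta$.
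\end{proof}

It remains to find a $K$-process with robust bits. We start from Feldman's process $\mu_0$~\cite{F}, the one used in Theorem~\ref{thm:BKK}(1). We need only the following facts about it, all of which are in~\cite[Sections 3.1--3.3]{BKK}. There are even integers $r_k\to\infty$ and, for each $k$, words $\alpha_{k,0},\dots,\alpha_{k,r_k-1}$ of a common length $\ell_k$, such that:
\begin{enumerate}
\item[(F1)] $\mu_0$ is ergodic, and has a generic point that is, for each $k$, a concatenation of runs $\alpha_{k,a}^N$ with $N\geq r_k^2$. For each $a$, the runs of $\alpha_{k,a}$ occupy a set of positions of density $1/r_k$.
\item[(F2)] If $a\neq a'$ and $t\geq1$, then the edit distance between $\alpha_{k,a}^t$ and $\alpha_{k,a'}^t$ exceeds $7/8$.
\end{enumerate}
The second fact is Feldman's separation lemma, in the form of~\cite[Proposition 3.2]{BKK}.

\begin{prop}\label{prop:K}
The process $\mu_0$ has $\eta$-robust bits for every $\eta<7/8$. For the constant function $w=17/16$, the slowdown $\mu_0^w$ is a $K$-process that has $\eta$-robust bits for every $\eta<3/4$. Hence $\Jump(\mu_0)\geq7/8$ and $\Jump(\mu_0^w)\geq3/4$.
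\end{prop}
\begin{proof}
Let $n=r_k\ell_k$. A window of length $n$ that lies inside a run of $\alpha_{k,a}$ is a cyclic shift of $\alpha_{k,a}^{r_k}$ by fewer than $\ell_k$ letters. So it is within edit distance $1/r_k$ of $\alpha_{k,a}^{r_k}$. At least a $1-1/r_k$ fraction of the positions in each run begin such a window.

Let $C^+$ be the set of words within $1/r_k$ of $\alpha_{k,a}^{r_k}$ for some $a<r_k/2$, and define $C^-$ in the same way using $a\geq r_k/2$. By (F1), each of these sets has probability at least $(1-1/r_k)/2$. By (F2), they are at distance at least $7/8-2/r_k$ from each other. Letting $k\to\infty$ proves the first assertion.

By Lemma~\ref{lem:slow} with $\delta=1/16$, the slowdown $\mu_0^w$ is a $K$-process, $\xi_0$ has law $\mu_0$, and $\f_n(\xi_0,Y)\leq1/16$ with probability tending to $1$. So the $1/16$-neighborhoods of $C^+$ and $C^-$ each have $\mu_0^w$-probability at least $1/2-o(1)$. They are at distance at least $3/4-2/r_k$ from each other. This proves the second assertion, and the bounds on $\Jump$ follow from Theorem~\ref{thm:bias}.
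\end{proof}

Our two obstructions need either a zero entropy factor or a sharp division of the words into two classes. We do not know whether every process that is not loosely Bernoulli is subject to some obstruction.

\begin{question}\label{qn:converse}
Is there an ergodic process $\mu$ with $\Jump(\mu)=0$ that is not loosely Bernoulli?
\end{question}

\end{document}
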